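\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\MM{{\mathbb M}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\N{{\cal N}}
\def\O{{\cal O}}
\def\R{{\cal R}}
\def\T{{\cal T}}
\def\V{{\cal V}}
\def\cone{{\mathfrak P}}
\def\Ad{\mathop{\rm Ad}}
\def\loc{{\rm loc}}
\def\gt{\mathbin{\hat\otimes}}

\begin{document}

\title{{\bf Classification of Subsystems for Graded-Local Nets with Arbitrary Superselection Structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Haag-dual Poincar\'e covariant subsystems $\B$ of a graded-local net $\F$ on Minkowski spacetime of dimension at least three. The net $\F$ satisfies the usual axioms, including twisted duality and the Bisognano-Wichmann property. Nothing is assumed about the superselection sectors of either net, and neither the split property nor a mass gap is required. We prove that, for local $\B$, the vacuum Hilbert space of $\F$ is always a direct sum of DHR sectors of $\B$ with finite statistics. It follows that the inclusion has the form $\E^G\otimes 1\subset(\E\gt\C)^H$, where $\E$ is a Doplicher-Roberts field net of $\B$, $G$ is its compact gauge group, $H\subset G$ is a closed subgroup and $\C$ is an independent net. In particular, every extension of a net of local observables which preserves its dynamics is a fixed point net of its canonical field net.
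\end{abstract}

\section{Introduction}

In the algebraic approach \cite{Ha} a quantum field theory is a net $\O\mapsto\F(\O)$ of von Neumann algebras indexed by the double cones of Minkowski spacetime. A subsystem is a smaller net $\B(\O)\subset\F(\O)$ which is covariant under the same Poincar\'e symmetry. There are two evident sources of subsystems. A theory made of two independent parts contains each of them as a tensor factor, and a theory with a compact group of internal symmetries contains the net of fixed points. It is an old question whether anything else can occur in physical spacetime, see the introduction of \cite{CDR}.

The reconstruction theorem of S. Doplicher and J.E. Roberts \cite{DR} shows how the question should be put. It exhibits a net of local observables as the fixed points $\E^G$ of a field net $\E$ which creates its charges with finite statistics. Every closed subgroup $H\subset G$ then gives an inclusion $\E^G\subset\E^H$, and this need not come from symmetries of the larger net. R. Conti, Doplicher and Roberts \cite{CDR} proved that the reconstruction is compatible with inclusions.

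On this basis S. Carpi and Conti classified the Haag-dual subsystems of a local \cite{CC1} and of a graded-local \cite{CC2} net $\F$ in four dimensions. They assumed that $\F$ has the split property and that all its DHR representations are multiples of the vacuum representation. To apply the result to the field net of an observable net, and to classify local extensions, they required that there be at most countably many sectors, all with finite statistics. They single out this requirement as crucial and as not yet well understood.

The difficulty is that the vacuum Hilbert space of $\F$, viewed as a representation of $\B$, might contain sectors with infinite statistics or a continuous superposition of sectors. The Doplicher-Roberts theory says nothing about these. Infinite statistics is excluded for massive particles \cite{Fr,BF}, but the proof needs an isolated mass shell. In the language of subfactors the issue is whether the inclusion is discrete \cite{ILP,LR}. Recent work describing inclusions by generalized symmetries takes discreteness \cite{BDG} or finiteness \cite{PR} as a hypothesis. For chiral conformal nets discreteness can fail \cite{Re,Ca}, so a proof has to use the dimension of spacetime.

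\medskip
The main result of this paper is that in three or more dimensions discreteness is automatic (Theorem \ref{discrete}). It leads to a classification of subsystems with no hypothesis on the sectors, the phase space or the mass spectrum: every inclusion with local $\B$ is isomorphic to
$$\E^G\otimes 1\ \subset\ (\E\gt\C)^H$$
(Theorem \ref{classall}). The theorem of Carpi and Conti is the case in which $H$ is trivial. We also show that the relative commutant of a subsystem in a wedge algebra is generated by local operators, and that a subsystem with trivial coset contains the generators of the Poincar\'e group (Theorem \ref{coset}). Finally we classify the extensions of a given observable net (Theorem \ref{extension}).

The idea of the proof is as follows. The charges of $\B$ present in $\F$ combine with their anticharges in a Hilbert space $\H_2$, and we must find a vacuum vector there. To a charged state we associate the vector in the natural cone of $\H_2$ which represents its restriction to the commutant of a wedge algebra of $\B$. We let the wedge move along a light ray and follow two positive operators on this vector. The first generates the deformation of the edge of the wedge into a parabola, and it stays bounded in probability. The second is a lightlike component of the momentum carried by $\B$. It tends to zero, because the observables in a null half-space suffice to boost any state. Away from the vacuum these two operators dominate the squares of a canonical pair, so the uncertainty relation forces a vacuum component.

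Several ingredients have a history. Half-sided modular inclusions obtained by intersecting wedges are due to H.J. Borchers \cite{Bo00} and are used in \cite{CC2}. Their generators for general cuts of a null plane were studied in \cite{CTT}. The inner implementation of symmetries by a subnet goes back to \cite{Bo66}, and was applied to coset models by S. K\"oster \cite{Ko}. The idea of bounding the change of a restricted state by the null energy of any of its purifications comes from \cite{CF}. We realize it through the Beurling-Deny inequality of noncommutative potential theory \cite{DL,Ci}. The last step uses an estimate on left inverses from \cite{DHR}.

We do not prove that sectors with infinite statistics cannot exist, only that they never occur in an extension. As in \cite{CC1,CC2}, we rely on the Bisognano-Wichmann property and we classify only Haag-dual subsystems. For modular theory and standard forms we refer to \cite{Ta}.

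\section{Preliminaries and assumptions}
\label{prelim}

Let $\MM$ be Minkowski spacetime of dimension $d\geq3$, and let $\tilde{\cal P}$ be the universal covering of the identity component of its Poincar\'e group. The letters $\O$ and $W$ denote open double cones and open wedges, and $S'$ is the interior of the causal complement of $S$. Given a net $\F$, we write $\F(S)$ for the von Neumann algebra generated by the $\F(\O)$ with $\O\subset S$, and $\F_\loc$ for the union of all the $\F(\O)$.

We consider a net $\F$ on a separable Hilbert space $\H$ with the following properties.

\begin{itemize}
\item[(i)] {\it Isotony.} $\O_1\subset\O_2$ implies $\F(\O_1)\subset\F(\O_2)$.
\item[(ii)] {\it Graded locality.} A self-adjoint unitary $\kappa$ normalizes each $\F(\O)$ and splits it into an even part $\F^b(\O)$ and an odd part $\F^f(\O)$. Homogeneous elements localized in spacelike separated double cones anticommute if both are odd and commute otherwise.
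\item[(iii)] {\it Covariance.} There is a strongly continuous unitary representation $U$ of $\tilde{\cal P}$, commuting with $\kappa$, such that $\alpha_g=\Ad U(g)$ maps $\F(\O)$ onto $\F(g\O)$.
\item[(iv)] {\it Vacuum.} The translation invariant vectors are the multiples of an even unit vector $\Omega$. We write $\omega$ for its state.
\item[(v)] {\it Positivity of the energy.} The spectrum of the translations lies in the closed forward light cone.
\item[(vi)] {\it Reeh-Schlieder property.} $\Omega$ is cyclic for every $\F(\O)$.
\item[(vii)] {\it Twisted Haag duality.} $\F(\O)'=\F^t(\O')$, where $\F^t=\F^b+\kappa\F^f$.
\item[(viii)] {\it Bisognano-Wichmann property.} The modular group of $(\F(W),\Omega)$ is $t\mapsto U(\Lambda^W_{-2\pi t})$, where $\Lambda^W_\tau$ are the boosts preserving $W$.
\end{itemize}

For $d=4$ these are among the assumptions of \cite{CC2}. We omit the split property and the assumption on the superselection structure made there.

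By (vii), $\F(\O)=\bigcap_{W\supset\O}\F(W)$. We also note two consequences of (iii)--(v). The spectral projections of distinct open light rays are orthogonal and unitarily equivalent, so they vanish by separability. Hence a vector which is invariant under the translations in one lightlike direction is a multiple of $\Omega$. The same is then true of an eigenvector of the boosts $\Lambda^W_\tau$, because these contract a lightlike translation to the identity.

\begin{definition}
A subsystem of $\F$ is a nontrivial isotonous net of von Neumann algebras $\B(\O)\subset\F(\O)$ with $\alpha_g(\B(\O))=\B(g\O)$ for $g\in\tilde{\cal P}$. It is local if $\B(\O)\subset\F^b(\O)$, and Haag-dual if $\B(\O)=\bigcap_{W\supset\O}\B(W)$. Its coset is the net $\B^c(\O)=\B(\MM)'\cap\F(\O)$. It is full if $\B^c$ is trivial.
\end{definition}

Let $\B$ be a local Haag-dual subsystem, and let $e$ be the projection onto $\H_\B=\overline{\B(\MM)\Omega}$. The following facts are standard and do not depend on the split property, see \cite[Sect.~2]{CC1}, \cite[Sect.~2]{CC2} and \cite[Sect.~3]{CDR}.

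The restriction $\hat\B$ of $\B$ to $\H_\B$ is an irreducible net satisfying (i)--(viii) with trivial grading. It satisfies wedge duality and Borchers' property B, and its wedge algebras are type III factors. Let $S$ be a double cone or a wedge. Then $\B(S)=\F(S)\cap\{e\}'$, and restriction is an isomorphism of $\B(S)$ onto $\hat\B(S)$, whose inverse we call {\it lifting}. The formula $m(f)e=efe$ defines a normal conditional expectation $m$ of $\F(S)$ onto $\B(S)$. If $S_1'\cap S_2'\neq\emptyset$, then $\Omega$ is separating for $\F(S_1)\vee\F(S_2)$, so the liftings and the expectations for $S_1$ and $S_2$ agree wherever both are defined.

If $J$ is the modular conjugation of $(\F(W),\Omega)$, then
\begin{equation}\label{JBJ}
J\B(W)J=\B(W').
\end{equation}
Indeed both algebras lie in $\F(W)'$, for which $\Omega$ is separating, and they have the same restriction to $\H_\B$.

The defining representation $\pi$ of $\B_\loc$ on $\H$ is a DHR representation: for each $\O$ there is a unitary $\H\to\H_\B$ which intertwines the actions of $\B(\O')$. A {\it sector} is a class of irreducible DHR representations, or equivalently of irreducible localized transportable endomorphisms $\rho$. It has {\it finite statistics} if $\phi(\varepsilon)\neq0$, where $\phi$ is a left inverse of $\rho$ and $\varepsilon$ is its statistics operator \cite{DHR}. We write $(\rho,\rho')$ for the space of intertwiners from $\rho$ to $\rho'$.

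\medskip
We shall use the Doplicher-Roberts theorem in the following form \cite[Sects.~3, 5, 6]{DR}. Let $\A$ be a local net satisfying (i)--(vii). Let $\T$ be the category generated, under products, direct sums, subobjects and conjugates, by countably many covariant sectors with finite statistics. There is a unique graded-local {\it field net} $\E$ for $\T$. It satisfies (i)--(vii), and $\A=\E^G$ for a compact group $G$ of unitaries which fix the vacuum and commute with the Poincar\'e group. The net $\E$ is generated by $\A$ and by finite-dimensional $G$-invariant Hilbert spaces of isometries $H_\rho$, $\rho\in\T$, with support $1$ and with $\psi a=\rho(a)\psi$ for $\psi\in H_\rho$, $a\in\A_\loc$. On the vacuum Hilbert space of $\E$ one has $\A(\MM)=G'$. The net $\E$ is the fixed point net of the canonical field net $\F_\A$ under a closed normal subgroup of the canonical gauge group.

If $\B$ is a Haag-dual subsystem of $\A$, each endomorphism $\rho$ of $\B$ with finite statistics extends canonically to an endomorphism $\hat\rho$ of $\A$. The spaces $H_{\hat\rho}\subset\F_\A$ generate, together with $\B$, a copy of $\F_\B$ \cite[Theorems 2.2 and 3.5]{CDR}. For covariant sectors this embedding respects the Poincar\'e symmetry, see \cite[Sects.~3 and 5]{CC2}.

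The graded tensor product $\F_1\gt\F_2$ is generated by the operators $f_1\otimes1$ and $\kappa_1^{|f_2|}\otimes f_2$, where $f_2$ is homogeneous of degree $|f_2|\in\{0,1\}$. A fixed point net is always considered on the subspace of invariant vectors.

\section{Classification of subsystems}
\label{results}

In this section $\B$ is a local Haag-dual subsystem of $\F$. Everything rests on the following theorem, whose proof takes up Appendix \ref{appendix}.

\begin{theorem}\label{discrete}
The representation $\pi$ of $\B$ on $\H$ is a direct sum of irreducible DHR representations with finite statistics. Each of them is Poincar\'e covariant with positive energy.
\end{theorem}

Let $\T$ be the category generated by the countably many sectors contained in $\pi$. Let $\E$ be its field net and $G$ the gauge group.

The net $\F$ is the field net of $\F^b$ for the category generated by the representation on the odd subspace of $\H$. Enlarge this category by the endomorphisms $\hat\rho$, $\rho\in\T$, and call the resulting field net $\tilde\F$. By the results recalled above, $\tilde\F$ contains $\F$ and $\E$ as covariant subnets and is generated by them. Moreover $\F=\tilde\F^H$ for a compact group $H$ of gauge transformations. Averaging over $H$ and then applying $m$ gives a vacuum preserving conditional expectation of $\tilde\F(W)$ onto $\B(W)$.

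Let $\tilde\H$ be the Hilbert space of $\tilde\F$. We denote by $K\subset\tilde\H$ the space of vacuum vectors for $\B$, namely the vectors $r\Omega$ where $r:\H_\B\to\tilde\H$ is a bounded operator intertwining $\B_\loc$.

\begin{proposition}\label{multiple}
The map $a\Omega\otimes k\mapsto ak$, for $a\in\E_\loc$ and $k\in K$, extends to a unitary from $\H_\E\otimes K$ onto $\tilde\H$.
\end{proposition}

\begin{proof}
Let $\tilde\pi$ be the representation of $\B$ on $\tilde\H$. For $\psi\in H_\rho$ we have $b\psi^*=\psi^*\rho(b)$, so $\psi^*$ intertwines $\tilde\pi\circ\rho$ with $\tilde\pi$. The vectors $\psi^*\eta$, with $\psi\in H_\rho$, $\rho\in\T$ and $\eta\in\H$, span a space whose closure is invariant under $\E$. It is also invariant under $\F$. Indeed, if $\{\psi_i\}$ is an orthonormal basis of $H_\rho$, then $f\psi^*=\psi^*\sum_i\psi_if\psi_i^*$, and the sum is $H$-invariant. Hence these vectors are total. By Theorem \ref{discrete}, $\tilde\pi$ is a direct sum of sectors of $\T$.

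If $\rho$ is irreducible and nontrivial, then $\psi^*bK$ lies in the $\rho$-isotypic subspace and is orthogonal to $K$. The operators $\psi^*b$ with irreducible $\rho$ span a $*$-algebra which generates $\E$. Therefore $\langle k',ak\rangle=\omega(a)\langle k',k\rangle$ on this algebra, and the map is isometric.

The orthogonal complement of its range is invariant under $\E$ and contains no vacuum vector. Let $\sigma$ be the representation of $\B$ on it. Since $H_{\bar\rho}$ implements $\bar\rho$, the representation $\sigma\circ\bar\rho$ is a multiple of $\sigma$. If $\sigma$ contained a sector $\rho\in\T$, a multiple of $\sigma$ would thus contain $\rho\bar\rho$, and hence the vacuum. So the complement is zero.
\end{proof}

From now on we identify $\tilde\H$ with $\H_\E\otimes K$. The grading and the Poincar\'e group normalize $\E$ and preserve $K$, so $\kappa=\kappa_1\otimes\kappa_2$ and $U=U_1\otimes U_2$. To factorize the net we need two lemmas.

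\begin{lemma}\label{ergodic}
Let $\N$ be a net satisfying (i)--(vi), and let $L$ be a compact group of unitaries which fix $\Omega$ and commute with the Poincar\'e group. Let $R\subset\N(W)$ be a von Neumann algebra normalized by $L$ and by the boosts $\Lambda^W_\tau$. If $R^L=\CC1$, then $R=\CC1$.
\end{lemma}

\begin{proof}
The isotypic components of an ergodic action of a compact group are finite-dimensional \cite{HLS}. Hence $\overline{R\Omega}$ is spanned by finite-dimensional boost invariant subspaces, and so by eigenvectors of the boosts. Thus $R\Omega=\CC\Omega$, and $\Omega$ is separating for $R$.
\end{proof}

\begin{lemma}\label{central}
Let $\N$ be $\E$ or $\tilde\F$. Let $K_W(\N)$ be the space of vectors $r\Omega$, where $r:\H_\B\to\H_\N$ is bounded and intertwines both $\B(W)$ and $\B(W')$. Then $K_W(\N)$ is the closure of $(\B(W)'\cap\N(W))\Omega$.
\end{lemma}

\begin{proof}
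Since $\hat\B(W)$ is a factor, $r^*r$ is a scalar, so $K_W(\N)$ is closed. It clearly contains $(\B(W)'\cap\N(W))\Omega$.

Let $\Delta,J$ be the modular objects of $(\N(W),\Omega)$. There is a vacuum preserving expectation onto $\B(W)$. Hence $\Delta^{it}$ normalizes $\B(W)$, and (\ref{JBJ}) holds for the same reason as before. So $K_W(\N)$ is invariant under $\Delta^{it}$, and it suffices to consider $\xi\in K_W(\N)$ in the domain of $\Delta^{1/2}$.

The operator $T:f'\Omega\mapsto f'\xi$, $f'\in\N(W)'$, is then closable, and its closure is affiliated with $\N(W)$. If $b\in\B(W)$ is analytic for the modular group, there is $b'\in\B(W')$ with $b\Omega=b'\Omega$, and so $b\xi=b'\xi$. Hence
$$Tbf'\Omega=Tf'b'\Omega=f'b'\xi=bTf'\Omega.$$
Thus $\overline T$ is affiliated with $\B(W)'\cap\N(W)$, and $\xi=\overline T\Omega$.
\end{proof}

\begin{proposition}\label{splitting}
There is a graded-local net $\C$ on $K$, satisfying (i)--(vi), such that $\tilde\F(\O)=\E(\O)\gt\C(\O)$ for all $\O$. Moreover $\B(W)'\cap\E(W)=\CC1$, and $\B(W)'\cap\tilde\F(W)$ is the copy of $\C(W)$ in the tensor product.
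\end{proposition}

\begin{proof}
The $G$-invariant part of $\B(W)'\cap\E(W)$ is the center of $\B(W)$. So this algebra is trivial by Lemma \ref{ergodic}, and $K_W(\E)=\CC\Omega$ by Lemma \ref{central}. It follows from Proposition \ref{multiple} that $K_W(\tilde\F)=K$.

Put $C_W=\B(W)'\cap\tilde\F(W)$. This algebra preserves $K$, and $C_W\Omega$ is dense in $K$ by Lemma \ref{central}. A homogeneous $c\in C_W$ has normal commutation relations with $\E(W')$, for which $\Omega$ is cyclic in $\H_\E$. Therefore $c=\kappa_1^{|c|}\otimes c|_K$. Writing $C_W^0=C_W|_K$, we get
$$\E(W)\vee C_W=\E(W)\gt C^0_W,$$
and $\Omega$ is cyclic for this algebra.

The modular group $\sigma_t$ of $\tilde\F(W)$ acts on $\B(W)$ as $\alpha_g$ with $g=\Lambda^W_{-2\pi t}$, and it preserves $C_W$. Let $\rho\in\T$ be localized in $W$, and let $\{\psi_i\}$ be an orthonormal basis of $H_\rho$. The operators $\sigma_t(\psi_j)$ and $\alpha_g(\psi_i)$ satisfy the same intertwining relation with $\B(W)$. Hence $\alpha_g(\psi_i)^*\sigma_t(\psi_j)\in C_W$, and
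$$\sigma_t(\psi_j)=\sum_i\alpha_g(\psi_i)\,\alpha_g(\psi_i)^*\sigma_t(\psi_j)\in\E(W)\vee C_W.$$
So $\E(W)\vee C_W$ is invariant under $\sigma_t$. By Takesaki's theorem it equals $\tilde\F(W)$.

Define $\C(\O)=\bigcap_{W\supset\O}C^0_W$. Then $\E(\O)\gt\C(\O)\subset\bigcap_{W\supset\O}\tilde\F(W)=\tilde\F(\O)$. Conversely, split $f\in\tilde\F(\O)$ into its even and odd parts $f_\pm$ with respect to $1\otimes\kappa_2$. Both $f_+$ and $(\kappa_1\otimes1)f_-$ belong to the ordinary tensor product $\E(W)\otimes C^0_W$ for every $W\supset\O$. By the slice map theorem they belong to $\E(\O)\otimes\C(\O)$. Thus $f\in\E(\O)\gt\C(\O)$.

The properties (i)--(vi) pass from $\tilde\F$ to $\C$. Applying $\omega\otimes{\rm id}$ to $\tilde\F(W)=\bigvee_{\O\subset W}\tilde\F(\O)$ gives $C^0_W=\C(W)$.
\end{proof}

We can now state the classification theorem.

\begin{theorem}\label{classall}
Let $\F$ satisfy (i)--(viii) and let $\B$ be a local Haag-dual subsystem. Let $\E$ be the field net of $\B$ generated by the sectors contained in $\H$, with gauge group $G$. There are a closed subgroup $H\subset G$ and a graded-local net $\C$, possibly trivial, which satisfies (i)--(vi) and carries a continuous action of $H$ by vacuum preserving internal symmetries, such that the inclusion $\B\subset\F$ is isomorphic to
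$$\E^G\otimes1\ \subset\ (\E\gt\C)^H.$$
Here $H$ acts diagonally.
\end{theorem}

\begin{proof}
An element $h$ of the group $H$ introduced above fixes $\B$ pointwise and preserves each $H_\rho$. So it normalizes $\E$ and restricts on $\H_\E$ to some $h_1\in G$, cf.\ \cite[Theorem 2.3]{CDR}. It also preserves $K$. Hence $h=h_1\otimes h_2$, where $h_2$ normalizes $\C$. If $h_1=1$, then $h$ fixes both $\E$ and $\F$ pointwise, so $h=1$. Thus $h\mapsto h_1$ identifies $H$ with a closed subgroup of $G$. Now use $\F=\tilde\F^H$ and Proposition \ref{splitting}.
\end{proof}

\begin{remark}\rm
Suppose that every covariant sector of $\F^b$ with finite statistics already occurs in $\H$. Then $\tilde\F=\F$ and $H$ is trivial, so $\F=\E\gt\B^c$ and $\B=\E^G\otimes1$. This contains \cite[Theorem 3.8]{CC2}.
\end{remark}

\begin{remark}\rm
Haag-dual subsystems with a nontrivial odd part are covered as well. Apply Theorem \ref{classall} to $\B^b$, and choose an odd unitary $\psi\in\B(\O)$ as in \cite[Sect.~2]{CC2}. It implements an automorphism $\rho\in\T$ of $\B^b$. Hence $\psi=\psi_\rho c$, with unitaries $\psi_\rho\in H_\rho$ and $c$ in the copy of $\C(\O)$. For a translation $x$ the operator $\psi^*\alpha_x(\psi)$ lies in $\B^b$, so $c^*\alpha_x(c)$ lies in both tensor factors and is a scalar. Then $c\Omega$ is an eigenvector of the translations, and $c$ is a scalar by Lorentz covariance and separability. Thus $\B=\E^{G_0}\otimes1$, where $G_0$ is the kernel of the character of $G$ on $H_\rho$.
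\end{remark}

\section{Cosets and intermediate subsystems}

An operator in $\F(W)$ which commutes with $\B(W)$ has no evident reason to commute with the rest of $\B$, or to be approximable by local operators which do. This question is raised in \cite{Bo00} and, for chiral nets, in \cite{Ko}. In \cite[Theorem 3.3]{CC2} it is treated under the hypothesis of trivial superselection structure. We keep the notation of Section \ref{results}.

\begin{theorem}\label{coset}
The coset $\B^c$ is the copy of $\C^H$ in $(\E\gt\C)^H$, and
$$\B(W)'\cap\F(W)=\B^c(W)$$
for every wedge. Moreover the following conditions are equivalent:
\begin{itemize}
\item[(1)] $\B$ is full in $\F$;
\item[(2)] $\B(W)\subset\F(W)$ is an irreducible subfactor;
\item[(3)] $\C$ is trivial, so that $\B=\E^G$ and $\F=\E^H$;
\item[(4)] $U(\tilde{\cal P})\subset\B(\MM)$;
\item[(5)] the translation operators belong to $\B(\MM)$.
\end{itemize}
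\end{theorem}

\begin{proof}
By Proposition \ref{splitting}, $\B(W)'\cap\tilde\F(W)$ is generated by the copies of $\C(\O)$, $\O\subset W$, and these commute with all of $\B$. Averaging over $H$ gives the first two assertions, and with them the equivalence of (1) and (2).

If (2) holds, then $\C(W)^H=\CC1$, and (3) follows from Lemma \ref{ergodic}. If (3) holds, then $U$ commutes with $G$, while $\B(\MM)=G'$ on $\H_\E$. Restricting to $\H$ gives (4), which implies (5). Under (5) every element of $\B^c(\O)$ is translation invariant and hence a scalar.
\end{proof}

\begin{corollary}
Let $\B$ be full in $\F$. The Haag-dual subsystems between $\B$ and $\F$ are exactly the nets $\E^L$, where $L$ is a closed subgroup with $H\subset L\subset G$. The index of $\B(W)\subset\F(W)$ is $|G/H|$, so it is an integer or infinite.
\end{corollary}

\begin{proof}
By Proposition \ref{splitting} the action of $G$ on the factor $\E(W)$ is minimal. This gives the value of the index. By the Galois correspondence of \cite{ILP}, every algebra between $\E(W)^G$ and $\E(W)^H$ equals $\E(W)^L$ for a unique such $L$. For a subsystem, $L$ does not depend on $W$, because $G$ commutes with the Poincar\'e group. Now take intersections over wedges.
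\end{proof}

\section{Classification of local extensions}

We now fix the smaller net. Let $\A$ be a nontrivial local net satisfying (i)--(viii).

\begin{definition}
An extension of $\A$ is a graded-local net $\F$ satisfying (i)--(viii), together with a local Haag-dual subsystem whose restriction to its vacuum subspace is isomorphic to $\A$. The extension preserves the dynamics if its translation operators belong to $\A(\MM)$.
\end{definition}

The following result corresponds to \cite[Theorem 5.2]{CC2}. It needs no hypothesis on the sectors of $\A$ and no split property. On the other hand, our extensions are required to have the Bisognano-Wichmann property.

\begin{theorem}\label{extension}
The vacuum Hilbert space of an extension $\F$ of $\A$ is a direct sum of sectors of $\A$ with finite statistics. If $\F$ preserves the dynamics, then it is isomorphic to $\F_\A^H$ for a closed subgroup $H$ of the canonical gauge group of $\A$.
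\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{discrete}. If $\F$ preserves the dynamics, it is a fixed point net of $\E$ by Theorem \ref{coset}. Take the preimage of the corresponding subgroup in the canonical gauge group.
\end{proof}

In particular, a theory without such sectors cannot interact with any theory that contains it as a subsystem.

\begin{corollary}
If $\A$ has no nontrivial covariant sector with finite statistics, then every extension of $\A$ is a tensor product $\A\otimes\C$.
\end{corollary}

\begin{proof}
In Theorem \ref{classall} the group $G$ is trivial.
\end{proof}

\appendix
\section{Proof of Theorem \ref{discrete}}
\label{appendix}

We use the coordinates $u=x^0+x^1$, $v=x^0-x^1$ and $y=x^2$. Any further coordinates play no role and are suppressed. From now on $W=\{u>0,\ v<0\}$, and $\Delta,J$ are the modular objects of $(\F(W),\Omega)$. Thus $\Delta^{it}=U(\Lambda_{-2\pi t})$, where $\Lambda_\tau(u,v,y)=(e^\tau u,e^{-\tau}v,y)$. The translations in the three coordinates are written $e^{isP_u}$, $e^{isP_v}$ and $e^{isP_y}$, with $P_u,P_v\geq0$.

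For an affine function $h(y)=2\alpha y+\beta$ consider the Poincar\'e transformation
$$g_h(u,v,y)=(u+h(y)+\alpha^2v,\ v,\ y+\alpha v).$$
Together with the $\Lambda_\tau$ and the translations, these generate a simply connected group, which we identify with its lift to $\tilde{\cal P}$. The map $h\mapsto g_h$ is a homomorphism and $\Lambda_\tau g_h\Lambda_{-\tau}=g_{e^\tau h}$. Conjugation by the $y$-translation by $c$ replaces $h$ with $h(\cdot-c)$. Put
$$W_h=g_hW=\{v<0,\ u-h(y)+\alpha^2v>0\}.$$
The edge of this wedge is the graph of $h$ in the plane $v=0$. For a constant $a$, the wedge $W_a$ is a $u$-translate of $W$. Any two of the wedges $W_h'$ intersect.

Let $h_c(y)=2cy-c^2$, $c\in\RR$, be the tangent lines of the parabola $y^2$. Then
\begin{equation}\label{tangent}
W_{h_c}=\{v<0,\ u-2cy+c^2(v+1)>0\},
\end{equation}
and all these wedges contain the open set $\{-1<v<0,\ u(v+1)>y^2\}$. We define
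$$N=\bigcap_c\F(W_{h_c}),\qquad N_\B=\bigcap_c\B(W_{h_c})=N\cap\{e\}'.$$

\begin{lemma}\label{parabola}
There is a unitary group $V(s)=e^{isP}$ with $P\geq0$, fixing $\Omega$ and commuting with $e$, with the following properties.
\begin{itemize}
\item[(a)] $\Ad V(1)$ maps $\F(W)$ onto $N$ and $\B(W)$ onto $N_\B$. For $s\geq0$, $\Ad V(s)$ maps $\F(W)$ and $\B(W)$ into themselves, and $\Ad V(-s)$ maps $\B(W')$ into itself. Also $JV(s)J=V(-s)$.
\item[(b)] $U(\Lambda_\tau)V(s)U(\Lambda_\tau)^*=V(e^\tau s)$.
\item[(c)] $V$ commutes with all $U(g_h)$, and $e^{icP_y}V(s)e^{-icP_y}=V(s)U(g_{-sh_c})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau\geq0$ the function $e^\tau h_c-h_{e^\tau c}$ is a nonnegative constant. Hence $\Lambda_\tau W_{h_c}\subset W_{h_{e^\tau c}}$, and $\Ad U(\Lambda_\tau)$ maps $N$ into itself. Since $\Omega$ is cyclic for $N$, the inclusion $N\subset\F(W)$ is half-sided modular. The structure theorem \cite{Wi,AZ} gives a group $V$ with positive generator, fixing $\Omega$, such that
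$$\Delta^{-it}\Delta_N^{it}=V(e^{2\pi t}-1).$$
It also gives (b) and the statements of (a) about $\F(W)$ and $J$.

The expectation $m$ maps $N$ onto $N_\B$, and $N_\B\Omega$ is dense in $\H_\B$. So $\Delta_N$ commutes with $e$, and so does $V$. The rest of (a) follows from $\B(W)=\F(W)\cap\{e\}'$ and (\ref{JBJ}).

Let $V_c(s)=e^{icP_y}V(s)e^{-icP_y}$. Since $h_{c'}(\cdot-c)+h_c=h_{c+c'}$, the unitary $U(g_{h_c})e^{icP_y}$ normalizes $N$ and transforms $\F(W)$ into $\F(W_{h_c})$. So $N\subset\F(W_{h_c})$ is half-sided modular, with group $V_c'=\Ad U(g_{h_c})(V_c)$. The modular group of $\F(W_{h_c})$ is
$$\Delta_c^{it}=U(g_{h_c})\Delta^{it}U(g_{h_c})^*=\Delta^{it}U(g_{sh_c}),\qquad s=e^{2\pi t}-1.$$
Therefore, for $s>-1$,
$$V(s)=(\Delta^{-it}\Delta_c^{it})(\Delta_c^{-it}\Delta_N^{it})=U(g_{sh_c})V_c'(s).$$
All three terms are one-parameter groups, so the two factors commute. Hence $V_c'=V_c$, the identity holds for all $s$, and $V$ commutes with $U(g_{sh_c})$. The $h_c$ span the affine functions, which proves (c).
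\end{proof}

Since $J$ commutes with $e^{icP_y}$, the lemma gives $JU(g_h)J=U(g_{-h})$. Thus
\begin{equation}\label{reflect}
J\B(W_h)J=\B(W_{-h}'),
\end{equation}
and $W_{-h}'$ is the image of $W_h$ under the reflection $(u,v,y)\mapsto(-u,-v,y)$.

\begin{lemma}\label{generation}
$\B(W)$ is generated by the algebras $e^{icP_y}N_\B e^{-icP_y}$, $c\in\RR$.
\end{lemma}

\begin{proof}
These are subalgebras of $\B(W)$, so we may work on $\H_\B$. By Lemma \ref{parabola} they are equal to $V(1)\hat\B(W_{-h_c})V(-1)$. By wedge duality and (\ref{reflect}),
$$\Big(\bigvee_c\hat\B(W_{-h_c})\Big)'=J\Big(\bigcap_c\hat\B(W_{h_c})\Big)J=JV(1)\hat\B(W)V(-1)J.$$
The last algebra is $V(-1)\hat\B(W)'V(1)$. Take commutants and conjugate by $V(1)$.
\end{proof}

The next three results will be applied to two different representations.

\begin{definition}
A representation $\sigma$ of $\B_\loc$ on a separable Hilbert space is admissible if it extends normally to each $\B(\O')$ and is equipped with the following data.
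\begin{itemize}
\item[(1)] A continuous unitary representation $U_\sigma$ of $\tilde{\cal P}$ which implements $\alpha$, and for which the future lightlike translations have positive generators.
\item[(2)] A unitary group $V_\sigma$ with positive generator, which satisfies (b) and (c) of Lemma \ref{parabola} together with $U_\sigma$. We require $\Ad V_\sigma(s)\circ\sigma=\sigma\circ\Ad V(s)$ on $\B(W)$ for $s\geq0$, and on $\B(W')$ for $s\leq0$.
\end{itemize}
\end{definition}

Clearly $\pi$ is admissible. We use the symbols $P,P_u,P_v,P_y$ for the generators in any admissible representation, and put $\R_\sigma=\sigma(\B_\loc)''$. Two wedges $W_h$ always lie in a common $\O'$, so the normal extensions of $\sigma$ to their algebras agree on the intersection.

\begin{lemma}\label{halfspace}
Let $\sigma$ be admissible, and let $S$ be an open half-space bounded by a null hyperplane. Then the algebras $\sigma(\B(\O))$ with $\O\subset S$ generate $\R_\sigma$.
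\end{lemma}

\begin{proof}
Write $\R(S)$ for the algebra they generate. Suppose first that $S$ lies to the future of its boundary. By covariance we may take $S=\{v>-1\}$.

Let $b\in N_\B$. By (\ref{tangent}), $\sigma(b)$ belongs to $\R(S_c)$ for every $c$, where
$$S_c=\{u-2cy+c^2(v+1)>0\}.$$
Let $R_\varphi$ be the rotations in the $(x^1,x^2)$-plane about the point $(u,v,y)=(0,-1,0)$. For small $\varphi\neq0$ the half-space $R_\varphi S$ is one of the $S_c$. Hence $U_\sigma(R_\varphi)^*\sigma(b)U_\sigma(R_\varphi)\in\R(S)$, and letting $\varphi\to0$ gives $\sigma(b)\in\R(S)$.

Since $S$ is invariant under $y$-translations, Lemma \ref{generation} shows that $\sigma(\B(W))\subset\R(S)$. The translations which do not decrease $v$ map $S$ into itself, and every double cone lies in the image of $W$ under one of them. So $\R(S)=\R_\sigma$.

For a half-space lying to the past of its boundary, apply $\Ad J$ to Lemma \ref{generation} and use (\ref{reflect}). The same argument then applies with all regions reflected.
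\end{proof}

We recall the Borchers-Arveson theorem \cite{Bo66,Ar}, \cite[Theorem 3.2.46]{BR}. Let $X\geq0$ be self-adjoint, and suppose that $e^{itX}$ normalizes a von Neumann algebra $\R$. Then there is a positive operator $X^\flat$, affiliated with $\R$, such that $e^{itX^\flat}$ induces the same automorphisms of $\R$. It is constructed from the spectral subspaces of these automorphisms, commutes strongly with $X$, and satisfies $X^\flat\leq X$.

In particular $(\lambda X)^\flat=\lambda X^\flat$ for $\lambda>0$, and $(wXw^*)^\flat=wX^\flat w^*$ for every unitary $w$ normalizing $\R$. It follows that if $X_1$ and $X_2$ commute strongly, then so do $X_1^\flat$ and $X_2^\flat$. Below we take $\R=\R_\sigma$.

\begin{lemma}\label{inner}
If $\sigma$ is admissible, then $V_\sigma$ normalizes $\R_\sigma$. Every $U_\sigma(g)$ is a product $wz$ of unitaries $w\in\R_\sigma$ and $z\in\R_\sigma'$.
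\end{lemma}

\begin{proof}
By Lemma \ref{halfspace}, $\R_\sigma$ is generated by the algebras $\sigma(\B(W_a))$, $a\in\RR$, and also by the algebras $\sigma(\B(W_a'))$. The group $V_\sigma$ commutes with the $u$-translations. So the first family shows that $\Ad V_\sigma(s)$ maps $\R_\sigma$ into itself for $s\geq0$, and the second shows it for $s\leq0$.

By the Borchers-Arveson theorem, $V_\sigma$, its conjugates by $e^{icP_y}$ and the lightlike translations act on $\R_\sigma$ by inner automorphisms. By (c) so do the $U_\sigma(g_h)$. The elements of $\tilde{\cal P}$ which act in this way form a normal subgroup, containing the translations and a one-parameter group of null rotations. The Lorentz Lie algebra is simple for $d\geq3$, so this subgroup is all of $\tilde{\cal P}$.
\end{proof}

\begin{proposition}\label{uncertainty}
Let $\sigma$ be admissible, and let $Q$ be the projection onto the kernel of $P_u^\flat$. Then, for $\lambda,\mu>0$,
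$$\big\|1_{[0,\lambda]}(P^\flat)\,1_{[0,\mu]}(P_v^\flat)\,(1-Q)\big\|\leq2(\lambda\mu)^{1/4}.$$
\end{proposition}

\begin{proof}
Write $U_\sigma(g_{2cy})=e^{2ic\Gamma}$. We have two families of positive operators,
\begin{align*}
X_c&=e^{icP_y}Pe^{-icP_y}=P-2c\Gamma+c^2P_u,\\
Y_c&=e^{2ic\Gamma}P_ve^{-2ic\Gamma}=P_v+cP_y+c^2P_u.
\end{align*}
The members of each family commute strongly with one another and with $P_u$, and the same holds after applying $\flat$. Linear combinations of such operators are defined by the joint functional calculus. We first show that the $\flat$-parts are again quadratic in $c$.

For $Z=X$ or $Z=Y$ put
$$\delta(c_0,c)=Z^\flat_{c_0+c}+Z^\flat_{c_0-c}-2Z^\flat_{c_0}-2c^2P_u^\flat.$$
The same expression without $\flat$ vanishes, so $\delta(c_0,c)$ is affiliated with the center of $\R_\sigma$. By Lemma \ref{inner} it commutes with $U_\sigma$. Conjugating by $e^{ic_0P_y}$, respectively by $e^{2ic_0\Gamma}$, shows that $\delta(c_0,c)=\delta(c)$ is independent of $c_0$. The identity
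$$\delta(0,2c)=\delta(c,c)+2\delta(0,c)+\delta(-c,c)$$
then gives $\delta(2c)=4\delta(c)$.

Conjugation by $U_\sigma(\Lambda_\tau)$ sends $P_u$ to $e^\tau P_u$, $X_c$ to $e^\tau X_c$, and $Y_c$ to $e^{-\tau}Y_{e^\tau c}$. For $Z=X$ this gives $\delta(c)=e^\tau\delta(c)$, and for $Z=Y$ it gives $\delta(2c)=2\delta(c)$. In both cases $\delta=0$.

Hence, for rational $c$,
\begin{equation}\label{quadratic}
X_c^\flat=P^\flat-2c\Gamma_0+c^2P_u^\flat,\qquad Y_c^\flat=P_v^\flat+c\Pi_0+c^2P_u^\flat,
\end{equation}
where $\Gamma_0=\frac12(P^\flat+P_u^\flat-X_1^\flat)$ and $\Pi_0=Y_1^\flat-P_v^\flat-P_u^\flat$ are affiliated with $\R_\sigma$. The unitary $e^{ic\Pi_0}$ acts on $\R_\sigma$ as $e^{icP_y}$ does, so it transforms $X^\flat_{c'}$ into $X^\flat_{c'+c}$. Therefore
$$e^{ic\Pi_0}e^{it\Gamma_0}e^{-ic\Pi_0}=e^{it(\Gamma_0-cP_u^\flat)}$$
for rational $c$, and by continuity for all $c$.

The operator $P_u^\flat$ commutes with $\Gamma_0$ and $\Pi_0$. Decomposing over its spectrum, we see that $q_1=\Gamma_0(P_u^\flat)^{-1/2}$ and $q_2=\Pi_0(P_u^\flat)^{-1/2}$ satisfy the Weyl relations on the range of $1-Q$. The operators in (\ref{quadratic}) are positive. So on this range $P^\flat\geq q_1^2$ and $P_v^\flat\geq q_2^2/4$, each inequality being between strongly commuting operators. The norm in the statement is thus at most that of
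$$1_{[0,\sqrt\lambda]}(|q_1|)\,1_{[0,2\sqrt\mu]}(|q_2|).$$
By the Stone-von Neumann theorem we may compute it in the Schr\"odinger representation, where the Hilbert-Schmidt norm of this product is $(4\sqrt{\lambda\mu}/\pi)^{1/2}$.
\end{proof}

We now introduce the space of charge-anticharge pairs. Let $\H_2$ be the separated completion of the algebraic tensor product of $\F_\loc$ and $\H$ for the scalar product
$$\langle f\otimes\eta,f'\otimes\eta'\rangle=\langle\eta,m(f^*f')\eta'\rangle.$$
Then $fb\otimes\eta=f\otimes b\eta$ for $b\in\B_\loc$. The formulas
$$\pi_2(b)(f\otimes\eta)=bf\otimes\eta,\qquad U_2(g)(f\otimes\eta)=\alpha_g(f)\otimes U(g)\eta$$
define a representation $\pi_2$ of $\B_\loc$ and a continuous unitary representation $U_2$ which implements $\alpha$. By Kaplansky's theorem, $f\otimes\eta$ is also defined for $f\in\F(W)$, with the same scalar product.

\begin{lemma}\label{total}
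For every $\O$ the vectors $f\otimes\eta$ with $f\in\F(\O)$ and $\eta\in\H$ are total in $\H_2$. The representation $\pi_2$ extends normally to $\B(\O')$, where it acts on these vectors by $f\otimes\eta\mapsto f\otimes b\eta$.
\end{lemma}

\begin{proof}
Let $f_1\in\F(\O_1)$ with $\O_1\supset\O$, and choose $\O_2\subset\O_1'$. It suffices to approximate $f_1\otimes f_2\Omega$ for $f_2\in\F(\O_2)$. If $f\in\F(\O)$, then $m(|f_1-f|^2)$ commutes with $f_2$, so
$$\|(f_1-f)\otimes f_2\Omega\|\leq\|f_2\|\,\|(f_1-f)\Omega\|.$$
The right-hand side can be made arbitrarily small. The second assertion follows because $\B(\O')$ commutes with $\F(\O)$.
\end{proof}

Let $M$ be the von Neumann algebra generated by $\F(W)$ and $e$. It is the basic construction for $\B(W)\subset\F(W)$. By (\ref{JBJ}) we have $M=J\B(W)'J=\B(W')'$, so $M$ is a type III factor containing $\B(\MM)'$, and $eMe=\B(W)e$.

The dual weight $\chi$ on $M$ is normal, faithful and semifinite. It satisfies $\chi(fef')=\omega(ff')$ for $f,f'\in\F(W)$, and its modular group is $\Ad\Delta^{it}$. The vectors of the elements $fef'$ are total in its GNS space, see \cite{Kos} and \cite[Lemma 2.1 and proof of Prop.~2.2]{ILP}. By Lemma \ref{total} we may identify this space with $\H_2$, so that $fef'$ corresponds to $f\otimes f'\Omega$. Let $L$ be the GNS representation of $M$, and let $\Delta_2$, $J_2$ and $\cone$ be the modular operator, the modular conjugation and the natural cone. Then $\Delta_2^{it}=U_2(\Lambda_{-2\pi t})$.

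Put $R(X)=J_2L(X)J_2$. For $f,f'\in\F(W)$ and $X\in M$ we have
\begin{align}
\langle f\otimes\eta,L(X)f'\otimes\eta'\rangle&=\langle\eta,b\eta'\rangle,\quad\text{where }b\in\B(W),\ be=ef^*Xf'e,\label{left}\\
R(X)(f\otimes\eta)&=f\otimes JXJ\eta.\label{right}
\end{align}
The first formula is immediate from the definition of $\chi$. The second is the usual formula for right multiplication when $X=e$ or $X$ is an analytic element of $\F(W)$, and it extends to $M$ by normality.

\begin{lemma}\label{conegen}
$\cone$ is the closed convex cone generated by the vectors $\Delta_2^{1/4}(f\otimes f^*\Omega)$, $f\in\F(W)$.
\end{lemma}

\begin{proof}
These vectors lie in $\cone$, because $fef^*\geq0$. If $f$ is analytic, the vector equals $L(\tilde f)R(\tilde f)(1\otimes\Omega)$ with $\tilde f=\Delta^{1/4}f\Delta^{-1/4}$.

Choose $X_0\in M$ with $X_0^*X_0=e$ and $X_0X_0^*=1$. Then $L(X_0)R(X_0)(1\otimes\Omega)$ is a cyclic and separating vector in $\cone$. So the vectors $L(X)R(X)(1\otimes\Omega)$, $X\in M$, are dense in $\cone$. They depend only on $Xe$. Since $fef'e=fm(f')e$, Kaplansky's theorem shows that $Xe$ is a bounded strong limit of operators $\tilde fe$ with $\tilde f\in\F(W)$ analytic.
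\end{proof}

\begin{proposition}\label{markov}
The representation $\pi_2$ is admissible. For $s\geq0$ the operators $e^{-sP}$ and $e^{-sP_v}$ on $\H_2$ map $\cone$ into itself.
\end{proposition}

\begin{proof}
For $s\geq0$ and $f\in\F(W)$ define
$$V_2(s)(f\otimes\eta)=V(s)fV(-s)\otimes V(s)\eta.$$
This is isometric, because $\Ad V(s)$ commutes with $m$. By Lemma \ref{parabola}, the algebra $V(s)\F(W)V(-s)$ contains some $\F(\O)$. So $V_2(s)$ is unitary by Lemma \ref{total}, and it extends to a continuous one-parameter group.

The required action on $\pi_2(\B(W))$ and $\pi_2(\B(W'))$, and relation (b), follow from the defining formula. The identity in (c) holds for $s\geq0$ on the vectors $f\otimes\eta$ with $f\in\F(\O)$, $\O\subset W\cap W_{sh_c}$, and these are total. As in Lemma \ref{parabola}, it implies that $V_2$ commutes with the $U_2(g_h)$ and that the identity holds for all $s$.

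It remains to prove positivity. Let $X$ be one of the generators $P,P_u,P_v$ on $\H_2$. Take the upper signs for $P$ and $P_u$, and the lower signs for $P_v$. Fix $s\geq0$ and put $T=e^{\pm isX}$. Then
$$\Delta_2^{it}T\Delta_2^{-it}=\exp(\pm ise^{\mp2\pi t}X),\qquad T(f\otimes f'\Omega)=\beta(f)\otimes\beta(f')\Omega,$$
where $\beta$ is a $*$-endomorphism of $\F(W)$.

The vectors $f\otimes f'\Omega$ span a dense subspace of the domain of $\Delta_2^{1/2}$ which is invariant under $\Delta_2^{it}$, hence a core. On it $T$ commutes with the Tomita involution, so $\|\Delta_2^{1/2}T\xi\|=\|\Delta_2^{1/2}\xi\|$. By the three lines theorem, $t\mapsto\Delta_2^{it}T\Delta_2^{-it}$ extends analytically to the strip $-1/2<{\rm Im}\,t<0$, with values of norm at most $1$. On vectors with bounded $X$-spectrum the extension is given by the exponential above. At $t=-i/4$ we find that $e^{-sX}$ is a contraction, so $X\geq0$, and that
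$$e^{-sX}\Delta_2^{1/4}(f\otimes f^*\Omega)=\Delta_2^{1/4}(\beta(f)\otimes\beta(f)^*\Omega).$$
By Lemma \ref{conegen}, $e^{-sX}$ preserves $\cone$. The generators of the other future lightlike translations are conjugate to positive multiples of $P_u$.
\end{proof}

For a unit vector $\zeta\in\H$, let $\xi(\zeta)\in\cone$ be the vector which represents its state on $M$. Then $\xi(w\zeta)=\xi(\zeta)$ for unitary $w\in\B(W')$, and $\xi(z\zeta)=L(z)R(z)\xi(\zeta)$ for unitary $z\in M$. Moreover $\|\xi(\zeta)-\xi(\zeta')\|^2\leq2\|\zeta-\zeta'\|$. The next lemma is a form of the Beurling-Deny inequality.

\begin{lemma}\label{BD}
Let $\zeta$ be a unit vector with $e\zeta=0$, and let $X$ be $P$ or $P_v$. Then, for $s\geq0$,
$$\langle\xi(\zeta),e^{-sX}\xi(\zeta)\rangle\geq2\langle\zeta,e^{-sX}\zeta\rangle-1.$$
\end{lemma}

\begin{proof}
The map $f\Omega\mapsto f\otimes\Omega$, $f\in\F(W)$, extends to an isometry of $\H$ onto $R(e)\H_2$. It intertwines the actions of $M$ and the two groups $e^{isX}$. Let $\eta$ be the image of $\zeta$. Consider its polar decomposition $\eta=L(w)\xi_0$, where $\xi_0\in\cone$ and $w\in M$ is a partial isometry. Since $R(e)\eta=\eta$ and $L(e)\eta=0$, we have $w^*w\leq e$ and $ww^*\leq1-e$. Also $J_2\eta=R(w)\xi_0$, and $\xi=\xi(\zeta)$ equals $L(w)R(w)\xi_0$.

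The four unit vectors $\xi_0,\eta,J_2\eta,\xi$ lie in the four joint eigenspaces of $L(e)$ and $R(e)$. The operator $A=e^{-sX}$ commutes with $J_2$, because it preserves $\cone$. It commutes with $L(e)$, because $L(e)(f\otimes\eta')=m(f)\otimes\eta'$. So it preserves these eigenspaces. The vectors
$$\xi_\pm=L(1\pm w)R(1\pm w)\xi_0=\xi_0+\xi\pm(\eta+J_2\eta)$$
belong to $\cone$. Therefore
$$0\leq\langle\xi_+,A\xi_-\rangle=\langle\xi_0,A\xi_0\rangle+\langle\xi,A\xi\rangle-2\langle\eta,A\eta\rangle,$$
and the first term on the right is at most $1$.
\end{proof}

We next express $\pi_2$ through a localized endomorphism. Fix $\O_0\subset W$ and a unitary $S:\H\to\H_\B$ which intertwines $\B(\O_0')$. For $b\in\B_\loc$ the operator $SbS^*$ is local by Haag duality. Its lifting $\theta(b)$ defines a transportable endomorphism $\theta$, localized in $\O_0$, which represents $\pi$. For $X\in M$ let $\tilde X\in\B(W)$ be the lifting of $SXS^*$. The map $z\mapsto\tilde z$ restricts to an isomorphism of $\B(\MM)'$ onto $(\theta,\theta)$.

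\begin{lemma}\label{theta}
There is an isometry $Y:\H_2\to\H$ such that $Y\pi_2(b)=\theta(b)Y$ and $YL(X)=\tilde XY$. For $z\in\B(\MM)'$, both $L(z)$ and $R(z)$ commute with $\pi_2(\B_\loc)$.
\end{lemma}

\begin{proof}
For $f\in\F(\O)$ with $\O\supset\O_0$, the operator $Sf|_{\H_\B}$ belongs to $\hat\B(\O)$. Let $\gamma(f)$ be its lifting. Then $\gamma(f)^*\gamma(f')=m(f^*f')$ and $\gamma(bf)=\theta(b)\gamma(f)$. So $Y(f\otimes\eta)=\gamma(f)\eta$ defines an isometry with the first property. By (\ref{left}), $Y^*\tilde XY=L(X)$. Since $L$ is multiplicative, this gives the second property, and the assertion about $L(z)$ follows.

By (\ref{reflect}) and Lemma \ref{halfspace}, $J$ normalizes $\B(\MM)$. So $f\otimes\eta\mapsto f\otimes JzJ\eta$ is well defined for all $f\in\F_\loc$, and it commutes with $\pi_2(\B_\loc)$. It coincides with $R(z)$ by (\ref{right}).
\end{proof}

We come to the central step.

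\begin{proposition}\label{vacuum}
Let $p\neq0$ be a central projection of $\B(\MM)$ with $pe=0$. There is a nonzero vector $\Xi\in L(p)\H_2$ such that $\langle\Xi,\pi_2(b)\Xi\rangle=\omega(b)\|\Xi\|^2$ for all $b\in\B_\loc$.
\end{proposition}

\begin{proof}
By Lemma \ref{inner}, $p$ commutes with $U$. Fix a unit vector $\zeta\in p\H$. For any vector $\eta\in\H$ write $\eta_a=e^{-iaP_u}\eta$, and put $\xi_a=\xi(\zeta_a)$. Then $L(p)\xi_a=\xi_a$. Below, the operation $\flat$ refers to $\pi_2$.

Choose $s>0$ such that $\langle\zeta,e^{-sP}\zeta\rangle\geq3/4$. Since $P$ commutes with $P_u$ and $P^\flat\leq P$, Lemma \ref{BD} gives
\begin{equation}\label{tight}
\langle\xi_a,e^{-sP^\flat}\xi_a\rangle\geq1/2\qquad\text{for all }a.
\end{equation}
We claim that
\begin{equation}\label{cool}
\lim_{a\to\infty}\langle\xi_a,e^{-P_v^\flat}\xi_a\rangle=1.
\end{equation}

Fix $\tau$ and put $\zeta'=U(\Lambda_\tau)\zeta$. By Lemma \ref{inner}, $\zeta'=wz\zeta$ with unitaries $w\in\B(\MM)$ and $z\in\B(\MM)'$. By Lemma \ref{halfspace}, the algebras $\B(W_a')$ increase to $\B(\MM)$ as $a\to\infty$. So Kaplansky's theorem provides unitaries in $\B(W_a')$ whose action on $z\zeta$ converges to $\zeta'$. Translating by $-a$, we obtain unitaries $w_a\in\B(W')$ and $z_a\in\B(\MM)'$ such that $\|w_az_a\zeta_a-\zeta_a'\|\to0$. Hence
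$$\|L(z_a)R(z_a)\xi_a-\xi(\zeta_a')\|\to0.$$
By Lemma \ref{theta}, the unitary $L(z_a)R(z_a)$ commutes with $P_v^\flat$. Using $P_v^\flat\leq P_v$ and Lemma \ref{BD}, we get
$$\liminf_{a\to\infty}\langle\xi_a,e^{-P_v^\flat}\xi_a\rangle\geq2\langle\zeta',e^{-P_v}\zeta'\rangle-1=2\langle\zeta,\exp(-e^\tau P_v)\zeta\rangle-1.$$
Letting $\tau\to-\infty$ proves (\ref{cool}).

Let $Q$ be the projection onto the kernel of $P_u^\flat$, and suppose that $Q\xi_a=0$ for all $a$. By (\ref{cool}), $\|\xi_a-1_{[0,\mu]}(P_v^\flat)\xi_a\|\to0$ for every $\mu>0$. Proposition \ref{uncertainty} then gives
$$\limsup_{a\to\infty}\|1_{[0,\lambda]}(P^\flat)\xi_a\|\leq2(\lambda\mu)^{1/4}$$
for all $\lambda,\mu>0$. So the left-hand side vanishes for every $\lambda$, which contradicts (\ref{tight}).

Thus $\Xi=Q\xi_a$ is nonzero for some $a$. It lies in $L(p)\H_2$, because $L(p)$ commutes with $Q$. The functional $b\mapsto\langle\Xi,\pi_2(b)\Xi\rangle$ is invariant under $u$-translations. A given $b\in\B_\loc$ is localized in a translate $W_1$ of $W$. The averages $b_T$ of its $u$-translates over $[0,T]$ lie in $\B(W_1)$, and $b_T\Omega\to\omega(b)\Omega$ by the mean ergodic theorem. Hence $b_T\to\omega(b)1$ strongly. Since $\pi_2$ is normal on $\B(W_1)$, the conclusion follows.
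\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
Let $p$ be the projection onto the orthogonal complement of all irreducible subrepresentations of $\pi$ with finite statistics. It is central in $\B(\MM)$, and $pe=0$. Suppose that $p\neq0$.

Let $\V$ be the linear space of bounded operators $r:\H_\B\to\H$ such that $\tilde pr=r$ and $rb=\theta(b)r$ for all $b\in\B_\loc$. By Proposition \ref{vacuum} and Lemma \ref{theta}, the formula $rb\Omega=\theta(b)Y\Xi$ defines a nonzero element of $\V$.

For $r,r'\in\V$ and $b\in\B_\loc$, the operator $r'^*br$ is local by Haag duality. Let $\phi_{r',r}(b)$ be its lifting. Then
$$\phi_{r',r}(\theta(b_1)b\,\theta(b_2))=b_1\phi_{r',r}(b)b_2.$$
Call a unitary $Z\in(\theta,\theta')$ a transporter if $\theta'$ is localized spacelike to $\O_0$. For each transporter, the statistics operator of $\theta$ is $\varepsilon=\theta(Z)^*Z$, and it is self-adjoint. Therefore
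\begin{equation}\label{transporter}
\phi_{r',r}(Z)=Z\phi_{r',r}(\varepsilon).
\end{equation}

We first show that $\phi_{r,r}(\varepsilon)=0$, by an argument from \cite{DHR}. We may assume that $r$ is an isometry. Then $\phi=\phi_{r,r}$ is a left inverse of $\theta$ with $\phi(\tilde p)=1$, and $X=\phi(\varepsilon)$ is a self-adjoint element of $(\theta,\theta)$. Given $b\in\B_\loc$, choose a transporter with $\theta'(b)=b$. Then $\phi(Z^*b)=\phi(\theta(b)Z^*)=bXZ^*$, and the Schwarz inequality gives
$$\|bX\|^2\leq\|\phi(b^*b)\|.$$

Suppose that $X\neq0$, and let $q\neq0$ be the spectral projection of $|X|$ for some interval $[\delta,\infty)$ with $\delta>0$. For every nonzero projection $T\leq q$ in $(\theta,\theta)$, the scalar $\phi(T)$ is at least $\delta^2$. So $q(\theta,\theta)q$ is finite-dimensional. It contains a minimal projection $T$ with $XT=\lambda T$ and $\lambda\neq0$. Since $\tilde p$ is central in $(\theta,\theta)$ and $\phi(T)>0$, we have $T\leq\tilde p$.

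By property B there is a local isometry $w$ with $ww^*=T$. The endomorphism $\rho=w^*\theta(\cdot)w$ is irreducible, and $\phi(w\cdot w^*)/\phi(T)$ is a left inverse of it. Its statistics operator satisfies
$$w\varepsilon_\rho w^*=\theta(w^*)T\varepsilon T\theta(w)=\theta(w^*)\varepsilon\,\theta(w),$$
because $T\varepsilon=\varepsilon\theta(T)$ and $\varepsilon T=\theta(T)\varepsilon$. So its statistics parameter is $\lambda/\phi(T)\neq0$. This contradicts the definition of $p$.

By polarization, $\phi_{r',r}(\varepsilon)=0$ for all $r,r'\in\V$. By (\ref{transporter}), $r'^*Zr=0$ for every transporter $Z$, and hence also $r'^*Z^*r=0$.

For a translation $x$, let $Z_x\in\B_\loc$ be the lifting of $SU(x)S^*U(-x)|_{\H_\B}$. Then $Z_x^*\in(\theta,\alpha_x\theta\alpha_{-x})$. Since $p$ commutes with $U(x)$, we also have $Z_x\alpha_x(\tilde p)Z_x^*=\tilde p$. Hence $r_x=Z_xU(x)rU(-x)$ belongs to $\V$ whenever $r$ does. If $\O_0+x$ is spacelike to $\O_0$, then $Z_x^*$ is a transporter, and
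$$\langle r\Omega,U(x)r\Omega\rangle=\langle r\Omega,Z_x^*r_x\Omega\rangle=0.$$
By positivity of the energy, a function of this form which vanishes on an open set vanishes identically. Thus $r\Omega=0$, so $r=0$ for every $r\in\V$. This contradiction shows that $p=0$.

It remains to prove covariance. By Lemma \ref{inner}, $U$ preserves each isotypic component $\H_\rho\otimes K_\rho$ of $\pi$ and acts on it by product operators. This gives continuous projective representations of $\tilde{\cal P}$ on the two factors, and they lift to unitary ones by Bargmann's theorem. Their energy-momentum spectra are Lorentz invariant sets whose sum lies in the closed forward light cone. So each of them lies in that cone.
\end{proof}

\end{document}
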